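# Resetting with stochastic return through a general confining potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian particle with diffusion constant $D$ is reset at rate $r$ by a trap $V(x)$, which stays on until the particle first reaches the origin. The relaxation of this process has previously been worked out for $V(x)=\lambda|x|$. We determine it, with proofs, for general traps ranging from logarithmic to arbitrarily steep. The outcome depends on how the force at infinity, $\lambda$, compares with $\sqrt{Dr}$. Above this threshold the relaxation front has the same speed and profile as under instantaneous resetting. Below it, the ratio of the density to its steady state value is asymptotically the distribution function of the return time, and the front can be sub-ballistic. At the threshold the front opens into a fan. We also obtain a single formula for the logarithm of the density that covers both the ballistic and the sub-ballistic scales. For $0<\lambda<\sqrt{Dr}$ it gives three second-order dynamical transitions and an exponential travelling wave. This corrects the large deviation function reported earlier for the linear trap.

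**Keywords:** stochastic resetting, Brownian motion, relaxation fronts, large deviations

## 1. Introduction

A diffusing particle that is sent back to its starting point at a constant rate settles into a non-equilibrium steady state [1, 2]. Majumdar, Sabhapandit and Schehr [3] showed that this state is established behind two fronts moving at speed $2\sqrt{Dr}$. The fronts appear as second-order singularities of the large deviation function (LDF) of the position. Rigorous asymptotics for instantaneous resetting, including prefactors, were recently given in [4].

In experiments the return takes time [5]. Returns at constant speed [6] and Poissonian refractory periods [7] leave the speed of the fronts unchanged. A further step was taken by Gupta, Plata, Kundu and Pal [8], who let the particle diffuse back in a trap that is switched off at the first passage to the origin. They found the steady states for linear and harmonic traps. For the linear trap they observed that the stationary tail changes at $\lambda=\sqrt{Dr}$. Recent work on this protocol concerns search times and energetic costs [9, 10].

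The closest work to ours is by Gupta, Pal and Kundu [11]. They solved the time dependent problem for $V(x)=\lambda|x|$, found ballistic fronts, and proposed an LDF. Their method needs the explicit Laplace transform and its singularities. To our knowledge the fronts and the LDF have not been determined for any other trap, including the harmonic one.

In this paper we treat general traps. We show that the ratio of the density to the steady state is governed by one random variable, the age of the current resetting cycle given the position. Its law can be analysed without solving the Fokker-Planck equation. This gives the position and the shape of the front, in Eqs. (17), (18) and (22).

We then prove a uniform formula, Eq. (24), for the logarithm of the density. It implies that the ballistic LDF depends on the trap only through its force at infinity. For the linear trap with $\lambda<\sqrt{Dr}$, our LDF (27) has a branch that is missing from [11]. We confirm this branch by a second calculation, which also gives its amplitude.

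Several related ideas should be credited. Without resetting, Defaveri, Barkai and Kessler [12] used a scaling ansatz to find sub-ballistic fronts and anomalous rate functions in sublinear potentials. Kessler and Barkai [13] treated logarithmic potentials. An intermediate exponential wave occurs in a different model, switching diffusion [14]. The link between abrupt relaxation and hitting times is familiar for reversible Markov chains [15], although the present process is not reversible.

Sec. 2 defines the model and Sec. 3 solves it in Laplace space. Sec. 4 relates the density to the age. The fronts are derived in Sec. 5 and the large deviations in Sec. 6. Sec. 7 is a summary, and three appendices complete the proofs.

## 2. Model

The particle starts at the origin in the exploration phase, which ends at rate $r$. A return phase follows and lasts until the particle hits the origin. A new exploration then begins. With $B_t$ a standard Brownian motion,

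$$
dx=\sqrt{2D}\,dB_t\quad\text{(exploration)},\qquad dx=-V'(x)\,dt+\sqrt{2D}\,dB_t\quad\text{(return)}. \tag{1}
$$

We study the total position density $\rho(x,t)$.

The potential is even, with $V(0)=0$, so we take $x>0$ throughout. We write $f=V'$ and assume:

- $f$ is continuous on $(0,\infty)$, integrable at $0$, and positive for large $x$;
- $e^{-V/D}$ is integrable;
- either $\liminf_{x\to\infty}f>0$ or $\limsup_{x\to\infty}f<\sqrt{Dr}$.

The trap may therefore have any number of wells in a bounded region. When $f$ has a limit in $[0,\infty]$, we call it $\lambda$. We also define

$$
\lambda_c=\sqrt{Dr},\qquad v_*=2\lambda_c,\qquad \alpha_s=\sqrt{\frac{s+r}{D}},\qquad \mu_s(f)=\frac{f+\sqrt{f^2+4Ds}}{2D}. \tag{2}
$$

Some results need the force to vary little while the potential rises by $D$:

$$
\sup\Big\{\,|f(u)/f(y)-1| \;:\; u\ge y,\ V(u)\le V(y)+D\Big\}\longrightarrow0\qquad(y\to\infty). \tag{S}
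$$

This is automatic when $0<\lambda<\infty$. It also holds for $V=\kappa|x|^p$ with any $p>0$, but not for a logarithmic trap.

The letters $c,C$ denote positive constants independent of $x$ and $t$. Estimates involving a real Laplace variable are uniform for $s$ in any fixed interval $[0,s_0]$. *Tight* means bounded in probability as $x\to\infty$.

## 3. Solution in Laplace space

A *cycle* consists of one exploration and the return that follows it. Cycles are independent and identically distributed. Let $U$ be the renewal measure of their starting times, including the unit atom at time zero. Let $q(x,t)$ be the density of being at $x$ at time $t$ with the first cycle unfinished. Then

$$
\rho(x,t)=\int_{[0,t]}U(d\tau)\,q(x,t-\tau), \tag{3}
$$

$$
q(x,t)=q_D(x,t)+r\int_0^\infty\! dy\int_0^t\! d\tau\,q_D(y,\tau)\,\mathcal G(y,x,t-\tau),\qquad q_D(x,t)=\frac{e^{-rt-x^2/4Dt}}{\sqrt{4\pi Dt}}. \tag{4}
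$$

Here $\mathcal G(y,x,t)$ is the propagator from $y$ to $x$ in the trap, with absorption at the origin.

Let $T_{x,y}$ be the first passage time from $x$ down to $y$ in the trap, and put $T_x=T_{x,0}$. Write

$$
\varphi_s(x)=\mathbb E\,e^{-sT_x}=e^{-\int_0^xw_s(u)\,du},\qquad \psi_s(x)=\varphi_s(x)\int_0^x\frac{e^{V(u)/D}}{\varphi_s(u)^2}\,du .
$$

By the strong Markov property, $\mathbb E\,e^{-sT_{x,y}}=\varphi_s(x)/\varphi_s(y)$. Both functions solve $Dh''-fh'=sh$, and their Wronskian is $e^{V/D}$. The standard formula for the Green function [16] gives the Laplace transform of $\mathcal G$ as

$$
G_s(y,x)=D^{-1}e^{-V(x)/D}\,\psi_s(x\wedge y)\,\varphi_s(x\vee y), \tag{5}
$$

where $\wedge$ and $\vee$ denote minimum and maximum. Equivalently,

$$
G_s(y,x)=\begin{cases}g_s(y)\,e^{H_s(y)-H_s(x)},&y\le x,\\ g_s(x)\,\varphi_s(y)/\varphi_s(x),&y\ge x,\end{cases} \tag{6}
$$

with

$$
H_s(x)=\frac{V(x)}D+\int_0^xw_s,\qquad g_s(y)=\frac1D\int_0^y\exp\Big[\frac{V(u)-V(y)}D-2\int_u^yw_s\Big]du. \tag{7}
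$$

Appendix A shows that $0\le w_s\le C$. Also $V(u)-V(y)\le C$ for $u\le y$. Hence

$$
g_s(y)\le g_0(y)\le Cy\quad(y>0),\qquad cy\le\psi_s(y)\le Cy\quad(0<y\le1). \tag{8}
$$

If $f$ is bounded at infinity, keeping only $u\in[y-1,y]$ in (7) gives $g_s(y)\ge c$ for $y\ge1$.

Denoting Laplace transforms by tildes, we obtain $\tilde\rho=\tilde U\tilde q$ with

$$
\tilde q(x,s)=\frac{1}{2D\alpha_s}\Big[e^{-\alpha_sx}+r\int_0^\infty e^{-\alpha_sy}G_s(y,x)\,dy\Big], \tag{9}
$$

$$
\tilde U(s)=\Big[1-\frac r{D\alpha_s}\int_0^\infty e^{-\alpha_sy}\varphi_s(y)\,dy\Big]^{-1}. \tag{10}
$$

The mean cycle length $m$ is finite (Appendix A), and the steady state is $\rho^{\rm ss}(x)=\tilde q(x,0)/m$.

## 4. Time dependent density

### 4.1. The age of the current cycle

For $x\ge1$ and $s\ge0$, let $A_x$ be a random time with density

$$
a_{x,s}(t)=e^{-st}q(x,t)/\tilde q(x,s).
$$

At $s=0$ it is the stationary age of the current cycle, given that the particle is at $x$.

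Eq. (4) represents $A_x$ as a mixture. First choose a point $Y$ with law proportional to

$$
e^{-\alpha_sx}\,\delta_x(dy)+r\,e^{-\alpha_sy}G_s(y,x)\,dy. \tag{11}
$$

The atom describes a particle that is still exploring. Otherwise $Y$ is the position at which the trap was switched on. Given $Y=y$, the age is the sum of an exploration time $\tau_y$ and an independent time spent in the trap, which is zero on the atom. The density of $\tau_y$ is

$$
h_y(t)=\sqrt{\frac{r+s}{\pi t}}\,\exp\Big[-\frac{(y-2D\alpha_st)^2}{4Dt}\Big]. \tag{12}
$$

By (6), the ratio $G_s/G_0$ is a product of two Laplace transforms. At $s=0$, and off the atom, we therefore have

$$
A_x\overset{d}{=}\tau_Y+L_{x\wedge Y}+T_{x\vee Y,\;x\wedge Y}. \tag{13}
$$

The three terms are independent given $Y$, and $L_y$ has density $\mathcal G(y,y,t)/g_0(y)$.

Treating $t\le y/(4D\alpha_s)$ and larger $t$ separately in (12) gives $h_y\le Cb(y)$, where $b(y)=y^{-1}+y^{-1/2}$. By (5), the density of $Y$ on $(0,1)$ is proportional to $e^{-\alpha_sy}\psi_s(y)$. So (8) gives $\mathbb E[b(Y)\mid Y<1]\le C$. Convolution does not increase the supremum of a density, and hence

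$$
\sup_t a_{x,s}(t)\le C\,\mathbb E\,b(Y)\le C\,\mathbb E\min(1,Y^{-1/2}). \tag{14}
$$

### 4.2. From the age to the density

We use Stone's decomposition [17, Ch. VI]. If the inter-renewal time has a density and a finite mean $m$, then

$$
U(d\tau)=u(\tau)\,d\tau+U_2(d\tau),
$$

where $u\ge0$ is bounded, $u(\tau)\to1/m$, and $U_2$ is a finite positive measure. This applies here, since a cycle length is a mixture of the sums $\tau_y+T_y$ and so has a density.

By (3), $\rho/\rho^{\rm ss}=m\,U*a_{x,0}$. Split the convolution at a time beyond which $|mu-1|\le\varepsilon$. With $A_x$ taken at $s=0$, this gives for every $\varepsilon>0$

$$
\sup_{t>0}\Big|\frac{\rho(x,t)}{\rho^{\rm ss}(x)}-\mathbb P(A_x\le t)\Big|\le\varepsilon+C_\varepsilon\sup_t a_{x,0}(t). \tag{15}
$$

Next choose $t_0$ such that $u\ge1/(2m)$ on $[t_0,\infty)$. Then

$$
\frac1{2m}\int_0^{t-t_0}q(x,\tau)\,d\tau\;\le\;\rho(x,t)\;\le\;C\,e^{st}\,\tilde q(x,s). \tag{16}
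$$

For the upper bound, the contribution of $u$ is at most $(\sup u)\,e^{st}\tilde q$. The contribution of $U_2$ is controlled by (14), which gives $q(x,\tau)\le Ce^{s\tau}\tilde q(x,s)$.

## 5. Relaxation to the steady state

In this section $s=0$. In Eqs. (17)–(19), (21) and (22), the error $o(1)$ tends to zero as $x\to\infty$, **uniformly in $t>0$**. We use the fact that convergence in law to a continuous distribution function is uniform.

### 5.1. Case I: $\liminf f>\lambda_c$

This case includes the harmonic trap. For $0\le y\le x$ we have

$$
V(x)-V(y)\ge D(\alpha_0+c)(x-y)-C .
$$

Hence $g_0$ is bounded. By (6), the density in (11), divided by the mass of the atom, is at most $Ce^{-c|x-y|}$. Thus $Y-x$ is tight, and (14) gives $\sup_t a_{x,0}\to0$.

Appendix A shows that $\mathbb EL_y\le C$ and $\mathbb ET_{u,y}\le C(u-y)$. By (13), $A_x-\tau_Y$ is then tight. Expanding the explicit density (12) shows that $\tau_y$ is asymptotically normal, with centre $y/v_*$ and variance $2Dy/v_*^3$. Eq. (15) now yields

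$$
\boxed{\;\frac{\rho(x,t)}{\rho^{\rm ss}(x)}=\frac12\,\mathrm{erfc}\Big(\frac{x-v_*t}{\sqrt{4Dx/v_*}}\Big)+o(1).\;} \tag{17}
$$

The speed, width and shape of the front are all independent of the trap.

### 5.2. Case II: $\limsup f<\lambda_c$

Now $V(y)\le D(\alpha_0-c)y+C$. Multiply the weight (11) by $e^{V(x)/D}$. On $y<x$ it becomes

$$
(r/D)\,e^{-\alpha_0y}\psi_0(y)\,dy,
$$

which does not depend on $x$ and is integrable on $(0,\infty)$. The remaining mass is at most $Cx\,e^{V(x)/D-\alpha_0x}$, which tends to zero. So $Y$ itself is tight. A particle found far away was reset near the origin and has since climbed the potential.

On $\{Y<x\}$, compare (13) with $T_x=T_{x,Y}+T_{Y,0}$, using the same return path in both. The difference $A_x-T_x=\tau_Y+L_Y-T_{Y,0}$ is tight. Appendix B shows that $\sup_t a_{x,0}\to0$, and that a tight shift changes the distribution function of $T_x$ by $o(1)$. Therefore

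$$
\boxed{\;\frac{\rho(x,t)}{\rho^{\rm ss}(x)}=\mathbb P(T_x\le t)+o(1).\;} \tag{18}
$$

The right-hand side does not involve $r$. Neither (S) nor convergence of $f$ has been used.

If (S) holds, $T_x$ satisfies a central limit theorem (Appendix A), and (18) becomes

$$
\frac{\rho(x,t)}{\rho^{\rm ss}(x)}=\frac12\,\mathrm{erfc}\Big(\frac{\mathbb ET_x-t}{\sqrt2\,\Sigma(x)}\Big)+o(1),\qquad \mathbb ET_x\sim\int^x\frac{dy}{f(y)},\qquad \Sigma(x)^2\sim2D\int^x\frac{dy}{f(y)^3}. \tag{19}
$$

The integrals start at any fixed point beyond which $f>0$. In particular, the front has speed $\lambda$ when $0<\lambda<\lambda_c$.

*Sublinear traps.* Let $V=\kappa|x|^p$ with $0<p<1$. Appendix A gives

$$
\mathbb ET_x=\frac{x^{2-p}}{\kappa p(2-p)}+O(x^{2-2p}),
$$

while $\Sigma$ is of the larger order $x^{2-3p/2}$. Define $x_*(t)=[\kappa p(2-p)t]^{1/(2-p)}$. Linearising (19) about this point gives, for $x=x_*(t)+z\sqrt t$ with $z$ fixed and $t\to\infty$,

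$$
\frac{\rho(x,t)}{\rho^{\rm ss}(x)}\longrightarrow\frac12\,\mathrm{erfc}\Big(\frac z{\sqrt{4D_p}}\Big),\qquad D_p=\frac{2-p}{4-3p}\,D. \tag{20}
$$

The front is sub-ballistic, but its width is still of order $\sqrt t$.

*Logarithmic traps.* Let $V=\nu D\ln(1+|x|/\ell)$ with $\nu>1$. During a return, $x+\ell$ is a Bessel process of dimension $1-\nu$ in the time $2Dt$. That process reaches zero at a time distributed as $(x+\ell)^2/(4DZ)$, where $Z$ is a Gamma variable of shape $(\nu+1)/2$ [18]. This time differs from $T_x$ by the passage time from $\ell$ to $0$, whose law does not depend on $x$. Hence

$$
\frac{\rho(x,t)}{\rho^{\rm ss}(x)}=\frac{\Gamma\big(\frac{\nu+1}2,\frac{x^2}{4Dt}\big)}{\Gamma\big(\frac{\nu+1}2\big)}+o(1), \tag{21}
$$

where the numerator is the upper incomplete Gamma function. There is no sharp front, as is also the case without resetting [13].

### 5.3. Case III: $f\to\lambda_c$

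Assume that $V(x)=\lambda_cx+\nu D\ln x+\text{const}+o(1)$ with $\nu>-1$. The critical linear trap has $\nu=0$.

Multiply (11) again by $e^{V(x)/D}$. Since $g_0(y)\to1/\lambda_c$, the density on $y<x$ is asymptotic to a constant times $y^\nu$. Its mass is of order $x^{\nu+1}$, whereas the remaining mass is $O(x^\nu)$. So $Y/x$ converges in law to a variable $\eta\in[0,1]$ with $\mathbb P(\eta\le z)=z^{\nu+1}$. By (14), $\sup_ta_{x,0}\to0$.

In (13), $\tau_Y/x\to\eta/(2\lambda_c)$ and $L_Y$ is tight. By Appendix A, $T_{x,y}$ has mean $(x-y)/\lambda_c+o(x)$ and variance $O(x)$. Therefore $\lambda_cA_x/x\to1-\eta/2$ in law, and

$$
\boxed{\;\frac{\rho(x,t)}{\rho^{\rm ss}(x)}=o(1)+\begin{cases}1,&x\le\lambda_ct,\\ 1-\big(2-2\lambda_ct/x\big)^{\nu+1},&\lambda_ct\le x\le2\lambda_ct,\\ 0,&x\ge2\lambda_ct.\end{cases}\;} \tag{22}
$$

As $\lambda$ increases through $\lambda_c$, the front speed thus jumps from $\lambda_c$ to $2\lambda_c$. At the threshold a partially relaxed fan fills the gap.

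In the notation $\beta=\lambda^2/4D$ of [11], the threshold is $r=4\beta$. That paper marks the front at $\lambda t$ for all $r>\beta$. By (17), it remains at $v_*t$ for $\beta<r<4\beta$.

## 6. Large deviations

### 6.1. A uniform formula

Assume now that $f\to\lambda\in[0,\infty]$. If $\lambda=0$, assume (S) as well. Define

$$
M_s(x)=\int_0^x\mu_s(|f(y)|)\,dy,\qquad W_s(x)=\min\{\alpha_sx,\;M_s(x)\}. \tag{23}
$$

The two entries of the minimum are the costs, in Laplace space, of travelling to $x$ with the trap off and with the trap on. In Appendix C we prove from (16) that, for every $\delta>0$,

$$
\boxed{\;-\ln\rho(x,t)=(1+o(1))\,S(x,t),\qquad S(x,t)=\max_{s\ge0}\,[\,W_s(x)-st\,],\;} \tag{24}
$$

as $x\to\infty$, **uniformly in $t\ge\delta x$**.

### 6.2. Explicit large deviation functions

Put $x=vt$ with $v>0$. The maximiser in (24) stays bounded (Appendix C), and $W_s(x)/x$ converges uniformly for bounded $s$. Hence

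$$
\Phi(v):=-\lim_{t\to\infty}\frac{\ln\rho(vt,t)}t=\max_{s\ge0}\,\big[\,v\min\{\alpha_s,\mu_s(\lambda)\}-s\,\big]. \tag{25}
$$

We have $D\alpha_s^2-r=s$ and $D\mu_s^2-\lambda\mu_s=s$. So $\alpha_s\le\mu_s(\lambda)$ exactly when $\lambda\alpha_s\ge r$.

For $\lambda_c\le\lambda\le\infty$ this holds for all $s\ge0$, and we obtain the LDF of instantaneous resetting [3]:

$$
\Phi(v)=\begin{cases}\alpha_0v,&v\le v_*,\\ r+v^2/4D,&v\ge v_*.\end{cases} \tag{26}
$$

For finite $\lambda>0$, set

$$
\gamma=\frac{Dr^2}{\lambda^2}-r,\qquad v_-=\frac{2Dr}\lambda-\lambda,\qquad v_+=\frac{2Dr}\lambda .
$$

If $0<\lambda<\lambda_c$, the minimum in (25) switches from $\mu_s$ to $\alpha_s$ at $s=\gamma>0$, where both equal $r/\lambda$. Its slope in $s$ is $1/\lambda$ at $s=0$, and drops from $1/v_-$ to $1/v_+$ at $s=\gamma$. The maximiser therefore stays at $0$ for $v\le\lambda$, and at $\gamma$ for $v_-\le v\le v_+$. This gives

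$$
\boxed{\;\Phi(v)=\begin{cases}\lambda v/D,&v\le\lambda,\\ (v+\lambda)^2/4D,&\lambda\le v\le v_-,\\ rv/\lambda-\gamma,&v_-\le v\le v_+,\\ r+v^2/4D,&v\ge v_+.\end{cases}\;} \tag{27}
$$

The derivative $\Phi'$ is continuous for $v>0$, while $\Phi''$ alternates between $0$ and $1/2D$. There are thus three second-order transitions. The third branch is the common tangent of the two parabolas. It corresponds to covering part of the distance in each phase.

The formula given in Sec. 6.2.3 of [11] for $r>4\beta$ lacks this branch, and is incorrect for $v_-<v<v_+$. For example, take $D=\lambda=1$, $r=2$ and $v=7/2$. Eq. (27) gives $\Phi=5$, whereas [11] gives $81/16$. The further threshold $r=(3+2\sqrt2)\beta$ reported there does not occur.

For $\lambda=0$, Eq. (25) reduces to $\Phi(v)=v^2/4D$, and the transition moves to a smaller scale. Take $V=\kappa|x|^p$ with $0<p<1$. Substituting $y=ux_*$ and $s=\sigma f(x_*)^2/D$ in (24) gives, for fixed $\xi>0$ and $t\to\infty$,

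$$
-\frac{D\ln\rho(\xi x_*,t)}{V(x_*)}\longrightarrow\Psi_p(\xi)=p\max_{\sigma\ge0}\Big[\int_0^\xi\frac{u^{p-1}+\sqrt{u^{2p-2}+4\sigma}}2\,du-\frac\sigma{2-p}\Big]. \tag{28}
$$

Here $V(x_*)$ grows as $t^{p/(2-p)}$. At $\sigma=0$ the bracket has first derivative $(\xi^{2-p}-1)/(2-p)$ and second derivative $-2\xi^{4-3p}/(4-3p)$. Hence $\Psi_p(\xi)=\xi^p$ for $\xi\le1$, while

$$
\Psi_p(\xi)-\xi^p\sim\tfrac14\,p(4-3p)(\xi-1)^2\qquad(\xi\downarrow1).
$$

This second-order transition has the location and scaling exponents found in [12] without resetting. Eq. (28) proves them in the presence of resetting, at every rate $r>0$.

### 6.3. Prefactors and the travelling wave

Suppose that $f(x)=\lambda\in(0,\infty)$ for all $x\ge\ell$, where $\ell\ge1$. The trap is arbitrary on $[0,\ell]$. The following calculation is independent of (24).

For $x>\ell$, the densities in the exploration and return phases satisfy

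$$
\tilde\rho_D=\frac{\tilde U(s)\,e^{-\alpha_sx}}{2D\alpha_s},\qquad D\tilde\rho_R''+\lambda\tilde\rho_R'-s\tilde\rho_R=-r\tilde\rho_D .
$$

With $\mu_s=\mu_s(\lambda)$, the integrable solution gives

$$
\tilde\rho(x,s)=F_1(s)e^{-\alpha_sx}+F_2(s)e^{-\mu_sx},\qquad F_1(s)=\frac{\lambda\,\tilde U(s)}{2D(\lambda\alpha_s-r)}, \tag{29}
$$

where $F_2(s)=e^{\mu_s\ell}\,[\tilde\rho(\ell,s)-F_1(s)e^{-\alpha_s\ell}]$.

The functions $\tilde U(s)$ and $\tilde\rho(\ell,s)$ are transforms of positive measures, so they are analytic and bounded on each half-plane $\mathrm{Re}\,s\ge\varepsilon>0$. The same holds for $F_1e^{-\alpha_s\ell}$ and $F_2e^{-\mu_s\ell}$, away from a simple pole at $s=\gamma$ when $\gamma>0$.

On a vertical line, $\mathrm{Re}\,\alpha_s$ and $\mathrm{Re}\,\mu_s$ have a strict minimum on the real axis and grow as $|\mathrm{Im}\,s|^{1/2}$. We may therefore shift the Bromwich line of each term separately and apply Laplace's method. For $x=vt$, the saddle points of the two terms are

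$$
s_a=\frac{v^2}{4D}-r,\qquad s_b=\frac{v^2-\lambda^2}{4D}.
$$

If $v>\max(v_*,v_+)$, invert both terms on $\mathrm{Re}\,s=s_a>\max(0,\gamma)$. The second is exponentially smaller because $\mu_{s_a}>\alpha_{s_a}$. Thus

$$
\rho(vt,t)\sim\frac{v\,\tilde U(s_a)}{v-v_+}\;\frac{e^{-rt-v^2t/4D}}{\sqrt{4\pi Dt}}. \tag{30}
$$

If $\lambda<v<v_-$, invert both on $\mathrm{Re}\,s=s_b\in(0,\gamma)$. Now the first is exponentially smaller, and

$$
\rho(vt,t)\sim v\,F_2(s_b)\,\frac{e^{-(v+\lambda)^2t/4D}}{\sqrt{4\pi Dt}}. \tag{31}
$$

Here $F_2(s_b)>0$, because $F_1(s_b)<0$.

Finally let $\lambda<\lambda_c$ and $v_-<v<v_+$. Then $s_a<\gamma<s_b$, so the two saddles lie on opposite sides of the pole. The second term, inverted on $\mathrm{Re}\,s=s_b$, is $O(e^{-(v+\lambda)^2t/4D})$. For the first term, move the line across the pole to some $s'\in(\max(0,s_a),\gamma)$. This leaves a residue and a remainder $O(e^{(s'-v\alpha_{s'})t})$.

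Both errors are exponentially smaller than the residue. Indeed, $s-v\alpha_s$ increases strictly for $s>s_a$, and

$$
\frac{(v+\lambda)^2}{4D}-\Big(\frac{rv}\lambda-\gamma\Big)=\frac{(v-v_-)^2}{4D}>0 .
$$

Hence, for fixed $v=x/t\in(v_-,v_+)$,

$$
\boxed{\;\rho(x,t)=\frac r\lambda\,\tilde U(\gamma)\,\exp\Big[-\frac r\lambda\Big(x-\Big(\frac{Dr}\lambda-\lambda\Big)t\Big)\Big]\,\big(1+O(e^{-ct})\big).\;} \tag{32}
$$

This is a travelling wave of speed $Dr/\lambda-\lambda$, and it confirms the third branch of (27). For $V=\lambda|x|$ we have $\varphi_s(y)=e^{-(\mu_s-\lambda/D)y}$, and (10) gives $\tilde U(\gamma)=(r-2\beta)/(r-4\beta)$.

The calculation also explains the difference from [11]. The point $s=\gamma$ is a removable singularity of the sum (29), and its contributions were taken there to cancel. They do cancel when both saddles lie on the same side of $\gamma$. For $v_-<v<v_+$, only one of the two residues is collected.

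Eq. (30) also holds for every trap with $\lambda=\infty$, if we set $v_+=0$. The saddle point gives it directly for $\rho_D$. For the return phase, (3), (4) and $h_y\le Cb(y)$ give, with $s=s_a$,

$$
\rho_R(x,t)\le Ce^{st-\alpha_sx}\int_0^\infty b(y)\,e^{\alpha_s(x-y)}G_0(y,x)\,dy .
$$

By (6) and (8), the range $y<x/2$ contributes an exponentially small amount to the integral. The rest is $o(x^{-1/2})$, because $g_0(y)\to0$. So $\rho_R$ is negligible.

## 7. Summary

We have described the relaxation of a Brownian particle under resetting with stochastic return in a general trap. The results are collected below.

| Trap at large $x$ | Edge of the relaxed region | Profile | Large deviations |
|---|---|---|---|
| $\lambda>\lambda_c$, including harmonic | $2\sqrt{Dr}\,t$ | error function (17) | one transition (26) |
| $\lambda=\lambda_c$, as in Sec. 5.3 | from $\lambda_ct$ to $2\lambda_ct$ | fan (22) | one transition (26) |
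| $0<\lambda<\lambda_c$ | $\lambda t$ | error function (19) | three transitions (27) |
| $\kappa x^p$, $0<p<1$ | $\propto t^{1/(2-p)}$ | error function (20) | anomalous scaling (28) |
| $\nu D\ln(1+x/\ell)$, $\nu>1$ | $\propto\sqrt t$, not sharp | incomplete Gamma (21) | not treated |

Ballistic spreading behind a sharp front is therefore only one of several possibilities. Prefactors outside the relaxed region were obtained for traps that are eventually linear or whose force diverges. Other traps would require a local limit theorem for the age. The bounds of Sec. 4 use little beyond the cycle structure, so they may also be useful for non-Poissonian resetting and in higher dimensions.

## Appendix A. Estimates on the return time

**Basic bounds.** The function $w_s=-\varphi_s'/\varphi_s\ge0$ satisfies

$$
Dw_s'=Dw_s^2+fw_s-s. \tag{A.1}
$$

Let $f>0$ on $[y_0,\infty)$. There $w_s\le\sqrt{s/D}$, since a larger value would make the solution of (A.1) blow up at a finite point. We may therefore integrate (A.1) from infinity:

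$$
w_s=K(s-Dw_s^2),\qquad (Kh)(y)=\frac1D\int_y^\infty e^{-[V(u)-V(y)]/D}h(u)\,du. \tag{A.2}
$$

Put $k_1=K1$. Then $w_s\le sk_1$, which bounds $w_s$ on $[0,y_0]$ too. Letting $s\downarrow0$ in (A.2) gives $\mathbb ET_{x,y}=\int_y^xk_1$. The distance from the origin at resetting is exponential with rate $\alpha_0$, so

$$
m=\frac1r+\int_0^\infty e^{-\alpha_0y}k_1(y)\,dy .
$$

If $\liminf f>0$, then $k_1$ is bounded. If $\limsup f<\lambda_c$, then $k_1\le Ce^{V/D}\le Ce^{(\alpha_0-c)y}$. In both cases $m<\infty$.

Suppose that $\liminf f>0$. We have $\mathbb Ee^{-sL_y}=g_s(y)/g_0(y)$ and $w_s\le Cs$. By (7), $\mathbb EL_y\le C\,\mathbb E(y-Z)$, where $Z$ has density proportional to $e^{V/D}$ on $[0,y]$. Since $V(u+z)\ge V(u)+cz-C$, a shift of the integration variable gives $\mathbb P(y-Z>z)\le Ce^{-cz}$. Thus $\mathbb EL_y\le C$.

**Consequences of (S).** For large $y$, use $E=[V(u)-V(y)]/D$ as the integration variable. Then

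$$
(Kh)(y)=\int_0^\infty e^{-E}\,\frac{h(u)}{f(u)}\,dE. \tag{A.3}
$$

Iterating (S) gives $|\ln(f(u)/f(y))|\le\varepsilon(1+E)$ for all $u\ge y$, once $y$ is large. By dominated convergence, $h\sim f^{-n}$ implies $Kh\sim f^{-n-1}$. With $k_2=2DK(k_1^2)$ and $k_3=DK(k_1k_2)$, we get

$$
k_1\sim1/f,\qquad k_2\sim2D/f^3,\qquad k_3\sim2D^2/f^5. \tag{A.4}
$$

For $V=\kappa x^p$ we have $f(y)/f(u)=[1+DE/V(y)]^{(1-p)/p}$. Eq. (A.3) then gives $k_1=f^{-1}[1+O(y^{-p})]$, which is the estimate used for (20).

Next fix a large $y$, and let $\omega=\mu_s(f(y))-f(y)/D\ge0$. It solves $D\omega^2+f(y)\omega=s$. The bounded function $\Delta(u)=w_s(u)-\omega$ satisfies

$$
D\Delta'=[D(w_s+\omega)+f]\,\Delta+[f-f(y)]\,\omega .
$$

Integrating from infinity and using $w_s+\omega\ge0$ gives

$$
|\Delta(y)|\le\omega\int_0^\infty e^{-E}\,\Big|1-\frac{f(y)}{f(u)}\Big|\,dE .
$$

The integral does not depend on $s$ and tends to zero. Since $M_s(x)\ge V(x)/D\to\infty$, we conclude that

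$$
H_s(x)=(1+o(1))\,M_s(x)\qquad\text{uniformly for }0\le s\le s_0. \tag{A.5}
$$

**Central limit theorem.** Assume (S), with $f$ bounded at infinity. (A related theorem for diffusions coming down from infinity is proved in [19].) Inserting $w_s\le sk_1$ in (A.2) gives $0\le sk_1-w_s\le s^2k_2/2$. Hence $0\le s^2k_1^2-w_s^2\le s^3k_1k_2$. Using (A.2) again,

$$
0\le w_s-sk_1+\tfrac12s^2k_2\le s^3k_3. \tag{A.6}
$$

In particular, $\mathrm{Var}\,T_{x,y}=\int_y^xk_2$. Let $\Sigma(x)^2=\int_0^xk_2$, which tends to infinity.

Restrict the integral defining $\Sigma(y)^2$ to the final stretch over which $V$ rises by $nD$. By (S) and (A.4),

$$
\Sigma(y)^2\ge(2nD^2-o(1))\,f(y)^{-4}\qquad\text{for every fixed }n.
$$

So $k_3/k_2\sim D/f^2=o(\Sigma)$. Since $\int_0^xk_2\Sigma=\frac23\Sigma(x)^3$, it follows that $\int_0^xk_3=o(\Sigma(x)^3)$.

Integrating (A.6) at $s=\sigma/\Sigma(x)$ now gives

$$
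\mathbb E\exp\Big[-\sigma\,\frac{T_x-\mathbb ET_x}{\Sigma(x)}\Big]\longrightarrow e^{\sigma^2/2}\qquad(\sigma>0).
$$

If moment generating functions converge to a moment generating function on an open interval, which need not contain zero, then the laws converge [20]. Together with (18), this proves (19).

## Appendix B. Completion of the proof of Eq. (18)

Let $Q(X)=\sup_t\mathbb P(t\le X\le t+1)$. For independent variables, the Kolmogorov–Rogozin inequality [21, Ch. III] states that

$$
Q\Big(\sum_i X_i\Big)\le C\Big[\sum_i\big(1-Q(X_i)\big)\Big]^{-1/2}.
$$

In Case II, $|f|\le F$ on $[1,\infty)$ for some $F$. Comparison with Brownian motions of drift $\pm F$ gives

$$
\mathbb P(T_{u,u-1}\le1)\ge c,\qquad \mathbb P(T_{u,u-1}\ge3)\ge c\qquad(u\ge2).
$$

Hence $Q(T_{u,u-1})\le1-c$. For $y\le x/2$ and large $x$, the time $T_{x,y}$ contains at least $x/2-1$ independent passages of this kind. So $Q(T_{x,y})\le Cx^{-1/2}$.

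The density $h_y$ is unimodal, because its logarithmic derivative changes sign once. Each level set $\{h_y>z\}$ is thus an interval $I$, and $\mathbb P(t-X\in I)\le(|I|+1)\,Q(X)$. Integration over $z$ gives

$$
\mathbb E\,h_y(t-X)\le(1+\sup h_y)\,Q(X).
$$

We apply this in (13) on $\{Y\le x/2\}$, and use $h_Y\le C$ elsewhere. By (14) and the tightness of $Y$,

$$
\sup_ta_{x,0}(t)\le Cx^{-1/2}\,\mathbb E[1+b(Y)]+C\,\mathbb P(Y>x/2)\longrightarrow0 .
$$

Finally, for any $k>0$,

$$
|\mathbb P(A_x\le t)-\mathbb P(T_x\le t)|\le\mathbb P(|A_x-T_x|>k)+(2k+1)\,Q(T_x).
$$

Let $x\to\infty$ and then $k\to\infty$. Eq. (18) follows from (15).

## Appendix C. Proof of Eq. (24)

**Estimates in Laplace space.** By (6), (8) and (9), for $x\ge1$,

$$
\tilde q(x,s)\le Cx\,e^{-\alpha_sx}+C\int_0^xy\,e^{-\alpha_sy+H_s(y)-H_s(x)}\,dy .
$$

There are three cases.

- If $\lambda=0$, Eq. (A.5) gives $H_s(y)\le(\alpha_s-c)y+C$. The right-hand side is then at most $Ce^{-H_s(x)}$.
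- If $0<\lambda<\infty$, Eq. (A.5) gives $H_s(y)=\mu_s(\lambda)y+o(x)$, uniformly for $y\le x$. The right-hand side is at most $\exp[-x\min\{\alpha_s,\mu_s(\lambda)\}+o(x)]$.
- If $\lambda=\infty$, then $H_s(x)-H_s(y)\ge[V(x)-V(y)]/D\ge\alpha_s(x-y)-C$. The right-hand side is at most $Cx^2e^{-\alpha_sx}$.

In every case,

$$
\tilde q(x,s)\le e^{-(1-o(1))W_s(x)}. \tag{C.1}
$$

Put $W_s^\theta=\theta\alpha_sx+(1-\theta)M_s(x)$. We call $\theta$ *admissible* if $\theta=0$ when $\lambda=0$, if $\theta\in[0,1]$ when $0<\lambda<\infty$, and if $\theta=1$ when $\lambda=\infty$.

For $\lambda=\infty$, let $q_\theta=q_D$. Otherwise let $q_\theta$ be the part of the integral term in (4) with $y\in[y_\theta,y_\theta+1]$, where $y_\theta=1+\theta(x-2)$. On this interval $c\le g_s(y)\le Cy$. Eqs. (6) and (A.5) give, uniformly in admissible $\theta$,

$$
0\le q_\theta\le q,\qquad \tilde q_\theta(x,s)=e^{-(1+o(1))W_s^\theta}. \tag{C.2}
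$$

As functions of $s$, both $\alpha_s$ and $\mu_s(|f|)$ are nonnegative, increasing and concave. By (2), each of them satisfies

$$
k(4s)\le2k(s),\qquad s\,|k''(s)|\le\tfrac12k'(s). \tag{C.3}
$$

All these properties pass to $W_s^\theta$, and the first inequality in (C.3) passes to $W_s$.

**Upper bound on $\rho$.** Note that $S\ge W_0(x)\to\infty$. Let $s_*$ be a maximiser in (24). Then $s_*t\le W_{s_*}\le\alpha_{s_*}x$. Since $t\ge\delta x$, this bounds $s_*$ by a constant $s_1=s_1(\delta)$. Moreover,

$$
W_{s_*}\le2W_{s_*/4}\le2S+\tfrac12s_*t\le2S+\tfrac12W_{s_*},
$$

so $W_{s_*}\le4S$. Eqs. (16) and (C.1), taken at $s=s_*$, give $\rho\le e^{-(1-o(1))S}$.

**Lower bound on $\rho$.** We adapt the tilting argument of the Gärtner–Ellis theorem [22]. Take any sequence with $x\to\infty$ and $t\ge\delta x$. It suffices to prove the bound along a subsequence.

For each term of the sequence, choose an admissible $\theta$ such that

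$$
W_s^\theta-st\le S\qquad\text{for all }s\ge0. \tag{C.4}
$$

For $0<\lambda<\infty$ this is possible by the minimax theorem, since the left side is affine in $\theta\in[0,1]$ and concave in $s$. For $\lambda=0$ or $\infty$ and large $x$, we have $W_s^\theta=W_s$ on $[0,s_1+1]$. Then $s_*$ is a local maximiser of a concave function, and (C.4) follows.

Define $\Lambda_x(\sigma)=W_s^\theta/S$ at $s=\sigma S/t$. For fixed $\sigma$ this $s$ stays bounded, because $S\le\alpha_{s_1}x$. By (C.4), $0\le\Lambda_x(\sigma)\le1+\sigma$. Concavity and (C.3) then bound $\Lambda_x'$ and $\Lambda_x''$ on compact subsets of $(0,\infty)$.

Along a subsequence, $\Lambda_x$ therefore converges to a nondecreasing concave function $\Lambda\in C^1(0,\infty)$, with

$$
\Lambda(\sigma)\le1+\sigma,\qquad \Lambda(4\sigma)\le2\Lambda(\sigma).
$$

The second inequality forces $\Lambda'(\sigma)\to0$ at infinity. So $\sigma_0=\inf\{\sigma>0:\Lambda'(\sigma)<1\}$ is finite.

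Fix $\sigma>\sigma_0$. Let $\tau$ have density proportional to $e^{-\sigma S\tau/t}q_\theta(x,\tau)$. By (C.2), for small $\zeta$ of either sign,

$$
\mathbb E\,e^{-\zeta S\tau/t}=e^{-S[\Lambda(\sigma+\zeta)-\Lambda(\sigma)+o(1)]}.
$$

Markov's inequality then shows that $\tau/t\to\Lambda'(\sigma)<1$ in probability. Undoing the tilt gives

$$
\int_0^{t-t_0}q(x,\tau)\,d\tau\ge e^{-S[\Lambda(\sigma)-\sigma\Lambda'(\sigma)+o(1)]}.
$$

Now let $\sigma\downarrow\sigma_0$. Then $\sigma\Lambda'(\sigma)\to\sigma_0$. This holds by continuity of $\Lambda'$ if $\sigma_0>0$, and because $0\le\Lambda'<1$ if $\sigma_0=0$. Since $\Lambda(\sigma)\le1+\sigma$, the upper limit of $\Lambda-\sigma\Lambda'$ is at most $1$. Eq. (16) gives $\rho\ge e^{-(1+o(1))S}$, which completes the proof of (24).
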